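# Thermodynamic geometry of canonical Bose gases: the exact power limit of BEC-enhanced heat engines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bose–Einstein condensation (BEC) has been predicted to raise the power that a heat engine delivers at given efficiency. The geometric evidence for this effect comes from slow Stirling cycles in a grand-canonical model. Here, we optimize over all traps, protocols and driving speeds in a strictly number-conserving setting. For $N$ non-interacting particles with Lindblad dynamics and a bounded one-body bath coupling of strength $\kappa$, we show that the power $P$ and the efficiency $\varepsilon$ obey $P\le N\kappa\,\varepsilon(1-\varepsilon)(\sqrt{T_h}-\sqrt{T_l})^2$. A harmonically trapped condensate attains this limit at every efficiency as $N\to\infty$. Every collection of $N$ single-particle engines with the same coupling strength falls short of it by a finite factor. Near ideal efficiency, the best Bose gas outperforms the best such collection by a factor that tends to $1.81$. We also determine the optimal geometric figure of merit with its leading finite-size correction, and show that condensation can lower relative work fluctuations by the same factor. For linear damping, which is an unbounded coupling, the optimized advantage disappears.

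## 1. Introduction

A heat engine that runs in finite time must trade efficiency for power. When the driving is slow, the losses are governed by a metric on the space of control parameters [1,2]. The trade-off then reduces to a single number, $\Psi=(\mathcal W/\mathcal L)^2$, where $\mathcal W$ is the quasi-static work of a cycle and $\mathcal L$ is its thermodynamic length [3]. This number makes it possible to ask whether a many-body working medium is better than its constituents operated separately.

Eglinton, Pyhäranta, Saito and Brandner [4] addressed this question for the ideal Bose gas, following an endoreversible study by Myers et al. [5]. They found numerically that Stirling cycles across the BEC transition have a larger $\Psi$ than the same cycles run with $N$ separate particles, although the gain per particle is suppressed at large $N$. Their gas exchanges particles with a reservoir, and its equivalence to a gas with fixed particle number is an assumption. They left both a strictly canonical theory and the behaviour of work fluctuations open. A comparison along a fixed cycle also leaves open whether a better single-particle engine could close the gap.

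Several related lines of work bear on this problem. Collectively damped spins, which are equivalent to bosons in two modes, outperform independent spins in specific machines [6–8], and other exchange symmetries have been explored [9]. Optimal cycles for a given medium are known in the limits of fast [10,11] and slow [12] driving. General trade-off relations bound the power by a dynamical activity [13–15]. This quantity depends on the state, and both it and the heat current can grow faster than $N$ [14–16]. Toma et al. [17] recently used two-body jumps to obtain an activity of order $N^2$, and noted that one-body jumps give order $N$ near equilibrium. To our knowledge, none of these results determines the best performance available to an ideal gas.

Here, we determine this performance for baths that couple to bounded one-body observables. The main step is to replace the activity by a conductance that is controlled by commutators of jump operators. These commutators are one-body observables, so they can be bounded in any many-body state. Quantum statistics then enters through a single stimulation factor. The resulting bound is asymptotically attained by a condensate, and it separates the Bose gas from all single-particle engines at every efficiency.

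The paper proceeds as follows. Section 2 sets up the dynamics and bounds the rate of entropy change. In Sec. 3, we derive the trade-off relation, construct BEC engines that attain it, and analyse slow cycles and their fluctuations. Section 4 discusses the scope of the results.

## 2. Framework

### 2.1. System

We consider $N$ non-interacting particles with single-particle Hamiltonian $h_t$, and set $\hbar=k_B=1$. The single-particle space has a finite but arbitrary dimension, on which none of our upper bounds depends. For a single-particle operator $X$, we write $\hat X=\sum_{k=1}^N X^{(k)}$ and $\langle X\rangle_1=\mathrm{tr}[\rho\hat X]$. The state $\rho$ is supported on the symmetric subspace for bosons and on the antisymmetric one for fermions.

The gas exchanges heat, but no particles, with a bath at temperature $T_t\in[T_l,T_h]$. We describe it by the weak-coupling master equation [18,19]

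$$
\dot\rho=-i[\hat h_t,\rho]+\sum_\alpha\Big\{[\mathfrak n(x_\alpha)+1]\,\mathsf D[\hat L_\alpha]+\mathfrak n(x_\alpha)\,\mathsf D[\hat L_\alpha^\dagger]\Big\}\rho ,
\tag{1}
$$

where $\mathsf D[Y]\rho=Y\rho Y^\dagger-\frac12\{Y^\dagger Y,\rho\}$. Each channel $\alpha$ has a Bohr frequency $\Omega_\alpha>0$, so that $[h_t,L_\alpha]=-\Omega_\alpha L_\alpha$, and we set $x_\alpha=\Omega_\alpha/T_t$. The Hamiltonian, the temperature and the jump operators may all depend piecewise continuously on time. The functions

$$
\mathfrak n(x)=\frac1{e^x-1},\qquad C(x)=x^2\mathfrak n(x)[\mathfrak n(x)+1]=\frac{(x/2)^2}{\sinh^2(x/2)}
\tag{2}
$$

are the Planck factor and the heat capacity of an oscillator. The latter decreases from $C(0)=1$ to zero.

Since a stronger coupling gives more power, engines must be compared at equal coupling strength. We impose the single-particle condition

$$
\sum_\alpha\big(L_\alpha L_\alpha^\dagger+L_\alpha^\dagger L_\alpha\big)\le\kappa .
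\tag{3}
$$

To see its microscopic meaning, suppose that independent bath fields couple to one-body observables $V_\nu$ with $\sum_\nu V_\nu^2\le1$, and that their spectral densities obey $\gamma_\nu(\Omega)\le\kappa$. The jump operators are then $\sqrt{\gamma_\nu(\Omega)}\sum_E\Pi_EV_\nu\Pi_{E+\Omega}$, where $\Pi_E$ are the spectral projectors of $h_t$. The left-hand side of (3) is therefore at most $\kappa\sum_{\nu,E}\Pi_EV_\nu^2\Pi_E\le\kappa$.

This setting includes collections of $N$ independent single-particle engines, each with its own spectrum and jump operators. One takes the single-particle space to be the direct sum of their state spaces, places one particle in each summand, and lets each channel act on one summand only.

The heat current into the gas is $J=\mathrm{tr}[\hat h\dot\rho]$, its entropy is $S=-\mathrm{tr}[\rho\ln\rho]$, and the entropy production rate is $\dot\Sigma=\dot S-J/T$. In a periodic state with period $\tau$, the work output, the thermal energy uptake and the dissipated availability are

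$$
W=\int_0^\tau J\,dt,\qquad U=\int_0^\tau T\dot S\,dt,\qquad A=U-W=\int_0^\tau T\dot\Sigma\,dt .
\tag{4}
$$

We consider cycles with $W>0$. As in Refs. [3,4], power and efficiency are $P=W/\tau$ and $\varepsilon=W/U$, so that $\varepsilon=1$ corresponds to reversible operation.

### 2.2. Entropy balance

For each channel, we define

$$
a_\alpha=\mathrm{tr}[\rho\hat L_\alpha\hat L_\alpha^\dagger],\qquad b_\alpha=\mathrm{tr}[\rho\hat L_\alpha^\dagger\hat L_\alpha],\qquad y_\alpha=\ln(a_\alpha/b_\alpha).
\tag{5}
$$

We omit the index when a single channel is meant. The net rate of upward jumps is

$$
\phi=\mathfrak n(x)a-[\mathfrak n(x)+1]b=\mathfrak n(x)\,b\,(e^y-e^x)\equiv\ell\,(y-x),
\tag{6}
$$

where $\ell>0$ is defined by continuity at $y=x$. The heat current is $J=T\sum_\alpha x_\alpha\phi_\alpha$.

As is standard in the derivation of speed limits [20,21], we evaluate $\dot S$ in the eigenbasis of the state, $\rho=\sum_kp_k|k\rangle\langle k|$. One channel contributes

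$$
\sum_{k,l}|\langle k|\hat L|l\rangle|^2\Big\{\mathfrak n(x)\,p_k\ln\frac{p_k}{p_l}+[\mathfrak n(x)+1]\,p_l\ln\frac{p_l}{p_k}\Big\}\ \ge\ \phi\,y .
\tag{7}
$$

Here we applied the log-sum inequality to each of the two terms, using $a=\sum_{k,l}|\langle k|\hat L|l\rangle|^2p_k$ and $b=\sum_{k,l}|\langle k|\hat L|l\rangle|^2p_l$. Whenever $\dot S$ is finite, either $a$ and $b$ are both positive, or both vanish and the channel can be dropped. Hence there is a $\delta\ge0$ such that

$$
\dot S=\delta+\sum_\alpha\ell_\alpha y_\alpha(y_\alpha-x_\alpha),\qquad \dot\Sigma=\delta+\sum_\alpha\ell_\alpha(y_\alpha-x_\alpha)^2 .
\tag{8}
$$

Additional dephasing in the energy basis would only increase $\delta$.

We now introduce the conductance $G=\sum_\alpha G_\alpha$, with $G_\alpha=\ell_\alpha x_\alpha\max(y_\alpha,0)$. It satisfies $G+\dot S\ge\delta+\sum_\alpha\ell_\alpha y_\alpha^2$. The Cauchy–Schwarz inequality applied to (8) thus gives

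$$
\dot S^2\le\dot\Sigma\,(G+\dot S).
\tag{9}
$$

This relation holds arbitrarily far from equilibrium and for states with arbitrary coherences.

### 2.3. Bose stimulation

To bound $G$, consider a channel with $y>0$. We have $b=(a-b)\mathfrak n(y)$ and $\phi=(a-b)[\mathfrak n(x)-\mathfrak n(y)]$, and therefore

$$
G_\alpha=(a-b)\,g(x,y),\qquad g(x,y)=\frac{\mathfrak n(x)-\mathfrak n(y)}{1/x-1/y}.
\tag{10}
$$

Because $d\mathfrak n(z)/d(1/z)=C(z)$, the function $g$ is the average of $C(z)$ with $1/z$ uniformly distributed between $1/x$ and $1/y$. In particular, $g\le1$.

Both $a$ and $b$ involve two-body correlations and can be of order $N^2$. Their difference cannot, since the commutator of two one-body operators is again a one-body operator:

$$
a-b=\langle[L,L^\dagger]\rangle_1=w-2\langle L^\dagger L\rangle_1,\qquad w\equiv\langle LL^\dagger+L^\dagger L\rangle_1 .
\tag{11}
$$

Condition (3) implies $\sum_\alpha w_\alpha\le N\kappa$, so that $G\le N\kappa$ in every state.

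The role of statistics appears when we keep the negative term in (11). We call $M$ a *stimulation factor* of a cycle if

$$
b_\alpha\le M\,\langle L_\alpha^\dagger L_\alpha\rangle_1
\tag{12}
$$

for all channels at all times. Three cases will be needed.

(i) One can always take $M=N$, since $\|\sum_kL^{(k)}\psi\|^2\le N\sum_k\|L^{(k)}\psi\|^2$ for every vector $\psi$.

(ii) For independent engines, each channel acts on one particle, and $M=1$.

(iii) For mode-resolved channels, $L\propto|i\rangle\langle j|$, the ratio $b/\langle L^\dagger L\rangle_1$ equals $\langle N_j(1\pm N_i)\rangle/\langle N_j\rangle$. Here $N_i$ are the occupation numbers and the upper sign refers to bosons. Fermions thus have $M=1$. The canonical Gibbs state of an ideal Bose gas satisfies $\langle N_iN_j\rangle\le\langle N_i\rangle\langle N_j\rangle$ for $i\ne j$ [22]. In this state, (12) holds with $M=1+n_0$, where $n_0$ is the mean ground-state occupation.

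Inserting (12) and $b=(a-b)\mathfrak n(y)$ into (11) yields

$$
G_\alpha\le w\,\frac{g(x,y)}{1+2\mathfrak n(y)/M}.
\tag{13}
$$

In equilibrium, where $x=y$, the factor multiplying $w$ is at most

$$
c_M=\max_{y>0}\frac{C(y)}{1+2\mathfrak n(y)/M}<1 .
\tag{14}
$$

This constant increases with $M$. Its limiting values, derived in Appendix A, are

$$
c_1=\max_{y>0}\frac{y^2}{2\sinh y}=0.552\ldots,\qquad c_M=1-\frac14\Big(\frac{12}M\Big)^{2/3}+O(M^{-1}).
\tag{15}
$$

## 3. Many-body heat engines

We now turn these estimates into a trade-off between power and efficiency, and then show how a condensate attains it.

### 3.1. Geometry of engine cycles

At any driving speed, a cycle traces a closed curve in the entropy–temperature plane. We assign to this curve the length $\Lambda=\oint\sqrt T\,|dS|$. Equation (9) and the Cauchy–Schwarz inequality give

$$
\Lambda^2\le\int_0^\tau T\dot\Sigma\,dt\int_0^\tau(G+\dot S)\,dt=A\,\tau\,\bar G ,
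\tag{16}
$$

where a bar denotes a time average. The term $\dot S$ drops out by periodicity. This is a finite-speed counterpart of the length bound on dissipation [1,3].

Let $\Delta=\sqrt{T_h}-\sqrt{T_l}$. The function $(T-\sqrt{T_hT_l})/\sqrt T$ increases from $-\Delta$ to $\Delta$ on $[T_l,T_h]$. It follows that $U=\oint(T-\sqrt{T_hT_l})\,dS\le\Delta\Lambda$. Together with (16) and $A=(1-\varepsilon)U$, this implies

$$
U/\tau\le(1-\varepsilon)\,\bar G\,\Delta^2,\qquad P\le\varepsilon(1-\varepsilon)\,\bar G\,\Delta^2 .
\tag{17}
$$

It remains to bound $\bar G$. A channel can exceed the value $c_Mw_\alpha$ only out of equilibrium, where it produces entropy. The total entropy production is in turn limited by (17). Appendix B combines these two facts into the bound $\bar G\le q_MN\kappa$, where

$$
q_M=c_M+(1-c_M)\frac{\lambda}{\sqrt{1+\lambda^2}}<1,\qquad \lambda=(1-\varepsilon)\Big(\sqrt{T_h/T_l}-1\Big).
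\tag{18}
$$

We thus obtain our main bound. Every periodic solution of (1) that satisfies (3) and has stimulation factor $M$ obeys

$$
\boxed{\,P\le q_M\,P_*,\qquad P_*\equiv N\kappa\,\varepsilon(1-\varepsilon)\big(\sqrt{T_h}-\sqrt{T_l}\big)^2 .\,}
\tag{19}
$$

In particular, no protocol makes the power of such a gas superextensive, even if it passes through superradiant states. The maximum of $P_*$ is $N\kappa\Delta^2/4$. This is the Curzon–Ahlborn power [23] for a heat conductance $N\kappa$, obtained here without assuming internal equilibrium or a heat-transfer law.

For optimally parameterized slow cycles, $P/(1-\varepsilon)$ tends to the geometric figure of merit $\Psi$ [3], while $\lambda\to0$. Equation (19) therefore contains the bound

$$
\Psi\le c_M\,N\kappa\,\Delta^2 .
\tag{20}
$$

### 3.2. BEC engine

We use the working medium of Ref. [4], an ideal Bose gas in an isotropic two-dimensional harmonic trap, but keep its particle number exactly fixed.

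#### 3.2.1. Equilibrium

Without the zero-point energy, the single-particle Hamiltonian is $h=\omega K$, where $K|l_x,l_y\rangle=(l_x+l_y)|l_x,l_y\rangle$. The trap has an arbitrary finite depth, and the estimates below are uniform in this depth. We denote by $n_0$ and $n_1$ the mean occupations of $|0,0\rangle$ and $|1,0\rangle$ in the canonical state $\varrho_y=e^{-y\hat K}/Z_N$.

An excited mode $j$ contains at least $l$ particles with probability $e^{-lyK_j}Z_{N-l}/Z_N$. Adding particles to the ground state costs no energy, so $Z_{N-l}\le Z_N$. Summing over $l$ gives $\langle N_j\rangle\le\mathfrak n(yK_j)$. Hence, for small $y$,

$$
n_0-n_1\ge N-\sum_{k\ge1}(k+1)\mathfrak n(ky)-\mathfrak n(y)\ge N-\frac{\pi^2}{6y^2}-O\Big(\frac1y\ln\frac1y\Big).
\tag{21}
$$

In the last step, we bounded the sum of the decreasing function $k\,\mathfrak n(ky)$ by its integral, and used $\mathfrak n(z)\le e^{-z/2}/z$ for the other terms.

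The critical temperature is $T_c=\omega\sqrt{6N}/\pi$. We write $y=\pi/(\theta\sqrt{6N})$, so that $\theta$ is the temperature of the gas in units of $T_c$. For fixed $\theta<1$, the right-hand side of (21) is $N[1-\theta^2-O(N^{-1/2}\ln N)]$, where $1-\theta^2$ is the usual condensate fraction.

#### 3.2.2. Lindblad dynamics

We choose mode-resolved channels $L_\alpha=\sqrt{\kappa_\alpha}\,|i\rangle\langle j|$ between modes that differ by one quantum in one direction. Every such pair has the rate $\kappa/(4N)$. The pair $|0,0\rangle$, $|1,0\rangle$ receives the additional rate $(1-1/N)\kappa$. Since a mode has at most four neighbours, condition (3) holds.

States that are diagonal in the occupation numbers then obey a finite, irreducible rate equation. In the state $\varrho_y$, every channel has $a_\alpha=e^yb_\alpha$. A bath with $x=\omega/T$ therefore changes the number of quanta at the rate

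$$
\frac{d\langle\hat K\rangle}{dt}=m\,[\mathfrak n(x)-\mathfrak n(y)],\qquad m\equiv\sum_\alpha(a_\alpha-b_\alpha)\ge\Big(1-\frac1N\Big)\kappa\,(n_0-n_1).
\tag{22}
$$

The inequality follows from (11), since all terms of the sum are positive.

#### 3.2.3. Otto cycle

We use a rapid two-stroke cycle of the type studied in Refs. [10,11]. Given a target efficiency $\varepsilon\in(0,1)$, define

$$
T_h'=T_h-(1-\varepsilon)\Delta\sqrt{T_h},\qquad T_l'=T_l+(1-\varepsilon)\Delta\sqrt{T_l},
\tag{23}
$$

so that $T_h'-T_l'=\varepsilon(T_h-T_l)$. The gas spends a fraction $p$ of the period at $(\omega,T)=(yT_h',T_h)$ and the rest at $(yT_l',T_l)$. The corresponding values of $\omega/T$ are $x_h<y$ and $x_l=(1+\lambda)y$. We set

$$
\nu_h=\mathfrak n(x_h)-\mathfrak n(y),\qquad \nu_l=\mathfrak n(y)-\mathfrak n(x_l),\qquad p=\frac{\nu_l}{\nu_h+\nu_l}.
$$

The switches between the strokes rescale $h$ and leave the populations unchanged. In a physical trap, they are ramps that are slow on the scale $1/\omega$. Their duration is negligible in the weak-coupling limit $\kappa\to0$ at fixed $\kappa\tau$, which leaves $P/\kappa$ and $\varepsilon$ unchanged.

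The rate matrix is affine in the Planck factor, and our choice of $p$ makes the time average of this factor equal to $\mathfrak n(y)$. The propagator over one period is thus $1+\tau\mathsf R_y+O(\tau^2)$, where the rate matrix $\mathsf R_y$ has the unique stationary state $\varrho_y$. Consequently, the periodic state is $\varrho_y+O(\tau)$.

As $\tau\to0$, the hot bath supplies on average $mp\nu_h$ quanta per unit time. Each carries the entropy $y$ and yields the work $y(T_h'-T_l')$. Hence

$$
\frac U\tau=\frac{m\,y\,(T_h-T_l)}{1/\nu_h+1/\nu_l},\qquad P=\varepsilon\,\frac U\tau ,
\tag{24}
$$

and the efficiency has the prescribed value. By the definition of $g$,

$$
y\nu_h=g(x_h,y)\frac{(1-\varepsilon)\Delta\sqrt{T_h}}{T_h'},\qquad y\nu_l=g(x_l,y)\frac{(1-\varepsilon)\Delta\sqrt{T_l}}{T_l'} .
$$

Both factors $g$ are at least $C(x_l)$. Since $T_h'/\sqrt{T_h}+T_l'/\sqrt{T_l}=\sqrt{T_h}+\sqrt{T_l}$, we find

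$$
P\ge m\,C\big((1+\lambda)y\big)\,\varepsilon(1-\varepsilon)\,\Delta^2 .
\tag{25}
$$

Equations (24) and (25) apply to any irreducible system with $h=\omega K$ and mode-resolved channels that change $K$ by one. The medium enters only through $m$.

#### 3.2.4. Results

Combining (21), (22) and (25) gives, for fixed $\theta<1$ and at every efficiency,

$$
P\ge\big[\,1-\theta^2-O(N^{-1/2}\ln N)\,\big]\,P_* .
\tag{26}
$$

The fraction of the limit (19) that the engine delivers is thus asymptotically at least its condensate fraction. Choosing $y=N^{-1/4}$ instead gives $P/P_*=1-O(N^{-1/2})$.

Let $P_{\rm B}$ be the supremum of the power at efficiency $\varepsilon$ over all engines with $N$ bosons, and $P_{\rm I}$ the supremum over all collections of $N$ independent single-particle engines. Both range over all spectra, all couplings that obey (3), and all cycles and their limits. Equations (19) and (26) show that

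$$
\boxed{\ \lim_{N\to\infty}\frac{P_{\rm B}}{P_*}=1,\qquad \frac{P_{\rm I}}{P_*}\le q_1<1\qquad\text{for all }0<\varepsilon<1 .\ }
\tag{27}
$$

The second bound also holds for fermions with mode-resolved channels. For example, at $T_h=2T_l$ and $\varepsilon=1/2$ we have $q_1<0.644$, so the condensate outperforms every such competitor by a factor of more than $1.55$.

For $\lambda\to0$, that is, near ideal efficiency or at small temperature difference, the comparison becomes exact. A single two-level system has $m=\kappa\tanh(y/2)$, so by (25) it reaches the fraction $\max_yC(y)\tanh(y/2)=c_1$. The ratio of the two optima at large $N$ therefore tends to

$$
1/c_1=1.81\ldots
\tag{28}
$$

In this limit, the trapped gas beats all single-particle engines as soon as $1-\theta^2>c_1$, which holds for $\theta\le0.66$.

Reference [4] used a weaker benchmark, in which the single particles run the same cycle in the same trap. With the same bath as well, a single particle has $m=\tanh(y/2)\sum_\alpha w_\alpha\le\kappa y/2$. By (24), it has the same efficiency as the gas, and its power $P_1$ obeys

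$$
\frac{P}{NP_1}\ge\frac{2\sqrt6}{\pi}\,\theta\,\big[1-\theta^2-o(1)\big]\sqrt N .
\tag{29}
$$

Against this benchmark, the enhancement grows without bound. The leading term is about $600$ for $N=10^6$ and $\theta^2=1/3$.

The mechanism is familiar from collective spins [6–8]. The condensate turns an excited mode into an oscillator with damping rate close to $\kappa n_0$, and a hot oscillator obeys Newton's law of heat transfer [24]. Equation (27) shows that no other use of an ideal gas does better, and that no design of single-particle engines can match it.

### 3.3. Adiabatic response

The cycles above are fast. We now show that slow cycles attain the geometric bound (20) asymptotically, using a model whose canonical metric can be calculated.

#### 3.3.1. Thermodynamic length

Consider a ground state $|0\rangle$ and a flat band of $D$ states $|j\rangle$ at energy $\omega$, with channels $L_j=\sqrt{\kappa/D}\,|0\rangle\langle j|$. Condition (3) is satisfied. The number $k$ of excited bosons is a birth–death process with rates

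$$
\Gamma_k^+=\frac\kappa D\,\mathfrak n(x)(N-k)(k+D),\qquad \Gamma_k^-=\frac\kappa D\,[\mathfrak n(x)+1]\,k\,(N-k+1),
\tag{30}
$$

where $x=\omega/T$. Let $\bar k$ and $v$ be the equilibrium mean and variance of $k$, and let $\zeta=\int_0^\infty\mathrm{Cov}(k_t,k_0)\,dt$. The heat capacity of the gas is $\mathcal C=x^2v$.

To first order in adiabatic perturbation theory [25], $\langle k\rangle$ exceeds $\bar k$ by $\zeta\dot x$, and $S$ exceeds its equilibrium value by $x\zeta\dot x$. Inserting these corrections into $W=-\int\langle k\rangle\dot\omega\,dt$ and $U=-\int S\dot T\,dt$ gives

$$
A=\int_0^\tau T\zeta\dot x^2\,dt=\int_0^\tau\frac{T\dot S^2}{\mathcal G}\,dt,\qquad \mathcal G\equiv\frac{x^2v^2}{\zeta},
\tag{31}
$$

where we used $dS=-xv\,dx$. The thermodynamic length is thus $\mathcal L=\oint\sqrt{T/\mathcal G}\,|dS|$.

Following Ref. [12], we take a Carnot cycle with a small entropy range $\delta S$. It has $\mathcal W=(T_h-T_l)\delta S$ and $\mathcal L\simeq(\sqrt{T_h}+\sqrt{T_l})\delta S/\sqrt{\mathcal G}$. Hence $\Psi\to\mathcal G\Delta^2$ as $\delta S\to0$.

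Appendix C gives $\zeta$ exactly and shows that, in the condensed regime specified there,

$$
\mathcal G=\kappa\,C(x)\,\big[N-(D+1)\,\mathfrak n(x)+O(1)\big].
\tag{32}
$$

In the thermodynamic limit $D/N\to r>0$ at fixed $\omega$, $T$ and $\kappa$, the gas condenses at $T_c=\omega/\ln(1+r)$, and

$$
\frac{\mathcal G}{N\kappa}\to C(x)\,\max\{1-r\,\mathfrak n(x),\,0\}.
\tag{33}
$$

The last factor is the condensate fraction, so the order parameter directly sets the figure of merit. In the condensed phase, the work per cycle is extensive and the relaxation rate of each excited mode stays finite. For $r=0.01$ and $x=0.5$, the right-hand side is $0.96$, whereas single-particle engines cannot exceed $c_1$.

At finite $N$, we choose $D=1$ and $x=(12/N)^{1/3}$. Equation (32) then gives $\mathcal G/(N\kappa)=1-x^2/12-2/(Nx)+O(1/N)$. By (15), this matches the upper bound (20) with $M=N$. The supremum over all ideal Bose gases, all couplings obeying (3) and all slow cycles is therefore

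$$
\sup\Psi=N\kappa\,\Delta^2\Big[1-\frac14\Big(\frac{12}N\Big)^{2/3}+O(N^{-1})\Big].
\tag{34}
$$

Condensation is also necessary for this performance. Consider any gas with mode-resolved channels that follows its canonical Gibbs state in the slow limit. Then (20) holds with $M=1+n_0$, where $n_0$ is the largest ground-state occupation along the cycle. The ratio $\Psi/(N\kappa\Delta^2)$ can thus tend to one only if $n_0$ diverges. Its deficit can be of the optimal order $N^{-2/3}$ only if $n_0$ is of order $N$.

#### 3.3.2. Work fluctuations

In the flat-band model, the Hamiltonians at different times commute with each other and with the periodic state. Monitoring the energy therefore leaves the averaged dynamics unchanged, and the work along a trajectory is $-\int k_t\dot\omega\,dt$. Its variance is $\iint\dot\omega_t\dot\omega_s\,\mathrm{Cov}(k_t,k_s)\,dt\,ds$.

For slow driving, the covariance decays before the parameters change appreciably. To leading order in $1/\tau$, one obtains the standard expression [26,27]

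$$
\mathrm{Var}\,W=2\int_0^\tau\zeta\,\dot\omega^2\,dt=2\int_0^\tau\frac{(T\mathcal C)^2}{\mathcal G}\Big(\frac{\dot\omega}\omega\Big)^2dt .
\tag{35}
$$

Below $T_c$, both $\mathcal C$ and $\mathcal G$ are proportional to $N$ in the thermodynamic limit. The variance is therefore of order $N$, and the condensate causes no anomalous work fluctuations.

For a small modulation around a working point, we have $\mathcal W=-T\mathcal C\oint\ln T\,d\ln\omega$ to leading order in the amplitude. The heat capacity then cancels from the precision,

$$
\frac{\mathcal W^2}{\mathrm{Var}\,W}=\frac{\mathcal G}2\,\frac{\big(\oint\ln T\,d\ln\omega\big)^2}{\int_0^\tau(\dot\omega/\omega)^2\,dt}.
\tag{36}
$$

Equations (31), (35) and (36) hold for any engine that obeys an irreducible rate equation and is driven by rescaling its spectrum. For $N$ independent engines of this kind, (20) gives $\mathcal G\le c_1N\kappa$ at every working point. For the condensate, $\mathcal G/(N\kappa)$ can approach one. Under the same small relative modulation, condensation can thus reduce the relative work variance by the same factor $1.81$ by which it raises the power at given efficiency.

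### 3.4. Linear damping

The boundedness of the coupling is essential for these gains. The single-particle benchmark of Ref. [4] is a linearly damped oscillator. In $d$ dimensions, its jump operators are $L_\nu=\sqrt\kappa\,\mathrm a_\nu$, where $\mathrm a_\nu$ are the lowering operators. They violate (3), but satisfy $\sum_\nu[L_\nu,L_\nu^\dagger]\le d\kappa$. The same inequality holds if they are split into mode-resolved channels.

The log-sum step (7) applies equally to a sum of channels with a common frequency, so we may treat all of them as one. Equations (10) and (11) then give $G\le dN\kappa$ in every state. Since (17) does not rely on (3), it follows that

$$
P\le dN\kappa\,\varepsilon(1-\varepsilon)\,\Delta^2
\tag{37}
$$

for any statistics. A single oscillator in a deep trap has $m\to d\kappa$, so by (25) independent oscillators already attain (37) as $y\to0$. Once the cycles are optimized, a number-conserving gas with this coupling has no advantage.

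## 4. Concluding perspectives

We have determined the power–efficiency frontier of large ideal gases with bounded one-body coupling to a heat bath. The result holds at fixed particle number and at any driving speed. A Bose–Einstein condensate attains the frontier, whereas independent particles stay a finite distance below it however their spectra and cycles are designed. The enhancement found in Ref. [4] for particular grand-canonical cycles thus has a sharp canonical counterpart.

The physical origin can be read off from (11). Under a bounded coupling, a single particle conducts heat poorly at large level spacing, because transitions are rare, and at small spacing, because the two levels are almost equally populated. Bose stimulation keeps nearly all particles in the lower level even when the spacing is far below the temperature. A linearly damped oscillator never saturates in this way, which is why condensation cannot improve it.

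Our statements concern the master equation (1). The factor $1.81$ is specific to a frequency-independent ceiling on the spectral density, and the optimal engines require baths that address selected transitions. For $\lambda>0$, we have bounded the single-particle optimum but not determined it. Finally, interactions make the jump operators many-body operators, so that (11) no longer applies. The entropy bound (9) remains valid in that case and could be used to quantify how much more an interacting condensate can deliver.

## Appendix A. The constants $c_M$

The function maximized in (14) is continuous, smaller than one, and vanishes for $y\to0$ and $y\to\infty$. Hence $c_M<1$. For $M=1$, we have $1+2\mathfrak n(y)=\coth(y/2)$, and the function equals $y^2/(2\sinh y)$. Its maximum lies at $\tanh y=y/2$, that is, at $y=1.915\ldots$

For general $M$, we use $1/C(y)\ge1+y^2/12$ and $2\mathfrak n(y)\ge\max(2/y-1,0)$ to obtain

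$$
\frac1{c_M}\ge\min_{y>0}\Big[1+\frac{y^2}{12}+\frac2{My}-\frac1M\Big]=1+\frac14\Big(\frac{12}M\Big)^{2/3}-\frac1M .
\tag{A.1}
$$

Inserting the minimizer $y=(12/M)^{1/3}$ into (14) gives the reverse inequality up to $O(M^{-4/3})$. This proves (15).

## Appendix B. Time-averaged conductance

We write $c=c_M$ and $q_\alpha=G_\alpha/w_\alpha$. If $y\le0$, then $q_\alpha=0$. If $0<y\le x$, then $g(x,y)\le C(y)$, and (13) gives $q_\alpha\le c$.

Now let $y>x$ and set $s=1-x/y$. The product formula $C(z)=\prod_{k\ge1}[1+z^2/(2\pi k)^2]^{-2}$ shows that $C$ is log-convex, and hence convex, as a function of $z^2$. For $0\le z\le y$, we therefore have

$$
C(z)\le1-\frac{z^2}{y^2}+\frac{z^2}{y^2}\,C(y).
\tag{B.1}
$$

When $1/z$ is uniform on $[1/y,1/x]$, the mean of $z^2$ is $xy$. Averaging (B.1) gives $g(x,y)\le s+(1-s)C(y)$. With (13) and (14), it follows that

$$
q_\alpha\le c+(1-c)s<1 .
\tag{B.2}
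$$

For $0\le q<1$, define

$$
u(q)=\frac{\max(q-c,0)}{1-c},\qquad \varphi(q)=q\,\frac{u(q)^2}{1-u(q)} .
$$

The function $\varphi$ is a product of non-negative, non-decreasing convex functions and is therefore convex.

A channel with $y>x$ contributes $\ell(y-x)^2=G_\alpha s^2/(1-s)$ to $\dot\Sigma$. By (B.2), $s\ge u(q_\alpha)$, so this contribution is at least $w_\alpha\varphi(q_\alpha)$. All other channels have $\varphi(q_\alpha)=0$. Hence $\dot\Sigma\ge\sum_\alpha w_\alpha\varphi(q_\alpha)$.

We assign the value $q=0$ to the unused weight $N\kappa-\sum_\alpha w_\alpha$ and apply Jensen's inequality to the average over channels and time. With $\bar q=\bar G/(N\kappa)$, the result is

$$
\overline{\dot\Sigma}\ge N\kappa\,\varphi(\bar q)=\bar G\,\frac{u(\bar q)^2}{1-u(\bar q)} .
\tag{B.3}
$$

On the other hand, (4) and (17) give

$$
\overline{\dot\Sigma}\le\frac{A}{\tau T_l}=\frac{(1-\varepsilon)U}{\tau T_l}\le\lambda^2\,\bar G .
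\tag{B.4}
$$

Since $W>0$ implies $\bar G>0$, the number $u=u(\bar q)$ satisfies $u^2\le\lambda^2(1-u)\le\lambda^2(1-u^2)$. Thus $u\le\lambda/\sqrt{1+\lambda^2}$, which implies $\bar q\le q_M$.

## Appendix C. Response coefficient of the flat-band gas

We abbreviate $\mathfrak n=\mathfrak n(x)$. The stationary distribution of (30) is $\pi_k\propto\binom{k+D-1}{k}e^{-xk}$ for $0\le k\le N$.

The function $f_k=\int_0^\infty\langle k_t-\bar k\rangle_{k_0=k}\,dt$ solves

$$
\Gamma_k^+(f_{k+1}-f_k)+\Gamma_k^-(f_{k-1}-f_k)=\bar k-k .
$$

Multiplying by $\pi_k$, summing, and using detailed balance gives

$$
\pi_k\Gamma_k^+(f_{k+1}-f_k)=F_k,\qquad F_k\equiv\sum_{l\le k}\pi_l(\bar k-l)\ge0 .
$$

Summation by parts in $\zeta=\sum_k\pi_k(k-\bar k)f_k$ and $v=\sum_k\pi_k(k-\bar k)k$ then yields the exact expressions

$$
\zeta=\sum_{k=0}^{N-1}\frac{F_k^2}{\pi_k\Gamma_k^+},\qquad v=\sum_{k=0}^{N-1}F_k .
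\tag{C.1}
$$

**Upper bound on $\mathcal G$.** The Cauchy–Schwarz inequality gives $v^2\le\zeta\sum_k\pi_k\Gamma_k^+$. The mean upward rate is $\mathfrak n\sum_ja_j=\kappa\,\mathfrak n(\mathfrak n+1)(n_0-n_1)$, where $n_0=N-\bar k$ and $n_1=\bar k/D$. Therefore

$$
\mathcal G\le\kappa\,C(x)\,(n_0-n_1).
\tag{C.2}
$$

**Lower bound on $\mathcal G$.** The recursion $\mathfrak n(k+D-1)\pi_{k-1}=(\mathfrak n+1)k\pi_k$ implies

$$
\sum_{l\le k}\pi_l(D\mathfrak n-l)=\mathfrak n(k+D)\pi_k .
$$

Setting $k=N$ shows that $\bar k\le D\mathfrak n$. It follows that $F_k\le\mathfrak n(k+D)\pi_k$, and hence

$$
\zeta\le\frac{D\mathfrak n}{\kappa}\sum_{k<N}\pi_k\,\frac{k+D}{N-k}=\frac{D^2\mathfrak n(\mathfrak n+1)}{\kappa Z}\sum_{k<N}\frac{\pi_k^{(D+1)}}{N-k}.
\tag{C.3}
$$

Here $\pi_k^{(D)}=\binom{k+D-1}{k}e^{-xk}(1-e^{-x})^D$ is the negative binomial distribution on all $k\ge0$, and $Z=\sum_{k\le N}\pi_k^{(D)}$. The distribution $\pi^{(D+1)}$ has mean $\mu=(D+1)\mathfrak n$ and variance $\mu(\mathfrak n+1)$.

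**Condensed regime.** Assume that, for fixed $B$ and $0<\xi<1$,

$$
x\le B,\qquad \mu\le(1-\xi)N,\qquad \mu(\mathfrak n+1)\le BN .
\tag{C.4}
$$

These conditions cover both uses of (32) in Sec. 3.3, and they imply $\mathfrak n=O(\sqrt N)$.

The moment generating function of $\pi^{(D+1)}$ is $[1-\mathfrak n(e^t-1)]^{-(D+1)}$. Markov's inequality with $e^t-1=\xi/[8(\mathfrak n+1)]$ gives

$$
\mathrm{Prob}\big[k\ge(1-\xi/2)N\big]\le\exp\Big[-\frac{\xi^2N}{32(\mathfrak n+1)}\Big],
\tag{C.5}
$$

which is smaller than any power of $1/N$. The same bound holds for the stochastically smaller distribution $\pi^{(D)}$. Both distributions have fourth moments that grow at most polynomially in $N$. By the Cauchy–Schwarz inequality, the tails therefore contribute less than any power of $1/N$ to the first two moments. To this accuracy, $Z=1$, $\bar k=D\mathfrak n$ and $v=D\mathfrak n(\mathfrak n+1)$.

Let $R=N-\mu\ge\xi N$. For $k<(1-\xi/2)N$, we use the identity

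$$
\frac1{N-k}=\frac1R+\frac{k-\mu}{R^2}+\frac{(k-\mu)^2}{R^2(N-k)} .
$$

The second term averages to zero up to the tail correction, and the third contributes at most $2B/(\xi R^2)$. The last sum in (C.3) is thus $[1+O(1/N)]/R$, so that $\mathcal G\ge\kappa C(x)[R-O(1)]$. Since $n_0-n_1=R+o(1)$, equation (C.2) gives the matching upper bound. This proves (32).

**Normal phase.** Let $D/N\to r$. For $r\mathfrak n<1$, we have just shown that $n_0/N\to1-r\mathfrak n$, which vanishes as the transition is approached. Moreover, $n_0$ increases with $x$, because $d\bar k/dx=-v$. Hence $n_0/N\to0$ for all $r\mathfrak n\ge1$. Equation (C.2) then gives $\mathcal G/N\to0$, which completes the derivation of (33).
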